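\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal local bounds for the extreme zeros of para-orthogonal polynomials and for the support of the measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measure $\mu$ on the unit circle determines para-orthogonal polynomials $R_n$ that obey a three-term recurrence, with a real sequence $\{c_n\}$ and a positive chain sequence $\{d_n\}$ as coefficients. Mart\'{\i}nez-Finkelshtein, Sri Ranga and Veronese bounded the extreme zeros of $R_N$, and the support of $\mu$, using pairs of consecutive coefficients and an auxiliary scaling sequence.

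We obtain bounds from blocks of $m$ consecutive coefficients that need no auxiliary sequence and are best possible for all $2\le m<N\le\infty$. They give a necessary and sufficient condition for a gap in the support next to $z=1$, and enclose its endpoint with an error of the optimal order $m^{-2}$. The main step is the exact solution of an extremal problem for finite chain sequences, whose case $m=2$ is a theorem of Ismail and Li.

We also give a sharp local estimate for the distance from any point of the circle to the support, and an example of a gap that no scaling sequence detects.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mu$ be a probability measure on the unit circle $\T$ that is nontrivial, that is, has infinite support. Its monic orthogonal polynomials $\Phi_n$ define the Verblunsky coefficients $\alpha_n=-\overline{\Phi_{n+1}(0)}$, and every sequence in the open unit disk arises in this way from exactly one measure \cite{Simon}. A basic problem is to locate $\supp\mu$ from these coefficients. Para-orthogonal polynomials are well suited to it, because their zeros lie on $\T$; see Golinskii \cite{Gol} and Cantero, Moral and Vel\'azquez \cite{CMV06}.

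We use the parametrization of Costa, Felix and Sri Ranga \cite{CFR}. Put $\tau_0=1$, $\tau_n=(\tau_{n-1}-\overline{\alpha}_{n-1})/(1-\tau_{n-1}\alpha_{n-1})$ and, with $\zeta_n=\tau_{n-1}\alpha_{n-1}$,
\begin{equation}\label{eq:cd}
c_n=\frac{-\Im\zeta_n}{1-\Re\zeta_n},\qquad g_n=\frac{|1-\zeta_n|^2}{2(1-\Re\zeta_n)},\qquad d_{n+1}=(1-g_n)g_{n+1},\qquad n\ge1 .
\end{equation}
Then $0<g_n<1$, so $\{d_{n+1}\}$ is a positive chain sequence \cite{Chi}. Up to normalization, the Christoffel--Darboux kernels of $\mu$ with one variable fixed at $1$ are the polynomials given by $R_{-1}=0$, $R_0=1$ and
\begin{equation}\label{eq:rec}
R_{n+1}(z)=\big[(1+ic_{n+1})z+(1-ic_{n+1})\big]R_n(z)-4d_{n+1}zR_{n-1}(z).
\end{equation}
The zeros of $R_n$ are $e^{i\theta_{n,j}}$, where $0<\theta_{n,1}<\dots<\theta_{n,n}<2\pi$ \cite{DR}.

We write $\A(\vartheta_1,\vartheta_2)$ and $\A[\vartheta_1,\vartheta_2]$ for the open and closed arcs running counterclockwise from $e^{i\vartheta_1}$ to $e^{i\vartheta_2}$. For finite $N$ let
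\[
a_N=\theta_{N,1}/2,\qquad b_N=\pi-\theta_{N,N}/2 ,
\]
and let $a_\infty,b_\infty\in[0,\pi)$ be the largest numbers for which $\A(0,2a_\infty)$ and $\A(2\pi-2b_\infty,2\pi)$ do not meet $\supp\mu$. Thus $\A[2a_N,2\pi-2b_N]$ is the smallest arc of this form that contains the zeros of $R_N$ or, when $N=\infty$, the set $\supp\mu\setminus\{1\}$.

Mart\'{\i}nez-Finkelshtein, Sri Ranga and Veronese \cite{MRV} call $\{q_{n+1}\}\subset(0,1]$ a \emph{scaling sequence} if $\{d_{n+1}/q_{n+1}\}$ is again a positive chain sequence. Let $u_{n+1}^{(-)}<u_{n+1}^{(+)}$ be the solutions of
\[
(u-c_n)(u-c_{n+1})=q_{n+1}(1+u^2),
\]
where $u^{(\pm)}_{n+1}=\pm\infty$ if $q_{n+1}=1$ and $\pm(c_n+c_{n+1})\ge0$. Their main result \cite[Theorems 1.1 and 4.3]{MRV} reads as follows.

\begin{theoA}
For every scaling sequence and $2\le N\le\infty$,
\[
\cot a_N\le\sup_{1\le n<N}u_{n+1}^{(+)},\qquad -\cot b_N\ge\inf_{1\le n<N}u_{n+1}^{(-)} .
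\]
\end{theoA}

The scaling sequence has to be found by other means, and the theorem does not say how far the bounds are from the truth. In fact, all scaling sequences may give the trivial bound for a measure that vanishes on a quarter of the circle (Example 1 in Section \ref{sec:ex}). Exact criteria are known \cite[Theorems 1.2 and 4.1]{MRV}, but they are not local: for each trial arc one has to decide whether a certain sequence, taken as a whole, is a chain sequence. Later work \cite{BSRV} treats coefficients with special structure, such as periodicity or alternating signs.

Our bounds depend only on blocks of consecutive coefficients. For $k\ge0$, let $R_m^{(k)}$ be the \emph{associated polynomial} of degree $m$, obtained from \eqref{eq:rec} on replacing $c_n,d_n$ by $c_{n+k},d_{n+k}$. It involves only $c_{k+1},\dots,c_{k+m}$ and $d_{k+2},\dots,d_{k+m}$. The passage from degree $m$ to degree $N$ is governed by the following constant.

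\begin{definition}\label{def:kappa}
Let $2\le m<N\le\infty$ and $M=m+1$. Put $\kappa_{m,\infty}=\cos(\pi/M)$. For finite $N$ write $N+1=pM+r$ with $0\le r<M$. If $r=0$, put
\[
\kappa_{m,N}=\frac{\cos(\pi/(m+1))}{\cos(\pi/(N+1))}.
\]
If $r\ge1$, let $s=M-r$. For $t\in[\pi/(p+1),\pi/p]$ let $x_j=\sin jt/\sin t$ (a polynomial in $\cos t$), and define $A,B\in[0,\pi/2]$ by
\begin{equation}\label{eq:AB}
\cos A=\frac1S\sum_{j=1}^px_jx_{p-j},\qquad \cos B=\frac1S\sum_{j=1}^px_jx_{p+1-j},\qquad S=\sum_{j=1}^px_j^2 .
\end{equation}
Then $\kappa_{m,N}=\min_t\kappa(t)$, where $\kappa(t)$ is the unique solution in $(0,1)$ of
\begin{equation}\label{eq:kappa}
r\arccos\Big(\kappa\cos\frac Ar\Big)+s\arccos\Big(\kappa\cos\frac Bs\Big)=\pi .
\end{equation}
\end{definition}

For $a,b\ge0$ with $a+b<\pi$ we set $\kappa=\kappa_{m,N}$, $\sigma=(a+b)/2$, $\eta=(a-b)/2$ and
\begin{equation}\label{eq:F}
F_{m,N}(a,b)=\begin{cases}
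\eta+\arccos\dfrac{\cos\sigma}{\kappa}, & \text{if }\cos\sigma\le\kappa\cos\eta,\\[2ex]
2\arctan\dfrac{\kappa-\cos a}{\sin a}, & \text{if }\cos\sigma>\kappa\cos\eta\text{ and }\cos a<\kappa,\\[2ex]
0, & \text{otherwise}.
\end{cases}
\end{equation}
Our main result is the following.

\begin{theo}\label{thm:main}
Let $2\le m<N\le\infty$, and let $a,b\ge0$, $a+b<\pi$. Suppose that the zeros of all the polynomials $R_m^{(k)}$, $0\le k\le N-m$, belong to $\A[2a,2\pi-2b]$. Then the zeros of $R_N$, or the set $\supp\mu\setminus\{1\}$ if $N=\infty$, are contained in
\[
\A\big[\,2F_{m,N}(a,b),\ 2\pi-2F_{m,N}(b,a)\,\big].
\]
Both endpoints are best possible for every $m,N,a,b$: the infima of $a_N$ and $b_N$ over all measures satisfying the hypothesis are $F_{m,N}(a,b)$ and $F_{m,N}(b,a)$.
\end{theo}

The same blocks give bounds in the opposite direction, and together these determine the gap. Let $\A[2\hat a_m,2\pi-2\hat b_m]$ be the smallest arc of this form containing the zeros of $R_m^{(k)}$ for all $k\ge0$, and let $\eps_m=\pi/(m+1)$.

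\begin{coro}\label{cor:gap}
For every nontrivial measure and every $m\ge2$,
\begin{equation}\label{eq:enclosure}
F_{m,\infty}(\hat a_m,\hat b_m)\le a_\infty\le\hat a_m\le a_\infty+\min\{\eps_m,\ \eps_m^2/a_\infty\}.
\end{equation}
If $a_\infty>0$, then $\hat a_m-F_{m,\infty}(\hat a_m,\hat b_m)=O(m^{-2})$. In all cases
\begin{equation}\label{eq:exact}
\tan\frac{a_\infty}2=\sup_{m\ge2}\frac{(\cos\eps_m-\cos\hat a_m)_+}{\sin\hat a_m},
\end{equation}
with $0/0$ read as $0$. In particular, $\mu$ vanishes on some arc $\A(0,\vartheta)$, $\vartheta>0$, if and only if $\hat a_m>\pi/(m+1)$ for some $m\ge2$. The same statements hold with $a$ and $b$ interchanged.
\end{coro}

For Lebesgue measure $R_m^{(k)}(z)=1+z+\dots+z^m$ and $\hat a_m=\pi/(m+1)$, so the threshold cannot be lowered for any $m$. No method based on the set of blocks of length $m$ has a better rate than $m^{-2}$ (Example 2). For a fixed small $m$ a well chosen scaling sequence may do better than Theorem \ref{thm:main}. However, by \eqref{eq:exact}, any bound for $a_\infty$ or $b_\infty$ from Theorem A is either exact or strictly improved for all large $m$.

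The constant $\kappa_{m,N}$ solves an extremal problem of independent interest. By an \emph{$m$-block} of a matrix we mean a principal submatrix on $m$ consecutive indices. For an infinite matrix, $X\ge0$ means that all its finite sections are positive semidefinite.

\begin{theo}\label{thm:kappa}
Let $2\le m<N\le\infty$, and consider real $N\times N$ matrices.
\begin{enumerate}
\item[a)] Let $D$ be diagonal, and let $J$ be symmetric and tridiagonal with zero diagonal. If all $m$-blocks of $D-J$ are positive semidefinite, then $D-\kappa_{m,N}J\ge0$.
\item[b)] There is such a matrix $J=J_*$, with positive entries next to the diagonal, that has norm $1$ and whose $m$-blocks all have norm $\kappa_{m,N}$. Hence the constant in a) cannot be increased.
\end{enumerate}
\end{theo}

For $m=2$ this is the theorem of Ismail and Li \cite{IL} on the largest constant finite chain sequence, and $\kappa_{2,N}=1/(2\cos(\pi/(N+1)))$. The case $N=\infty$ is a short consequence of the IMS localization formula \cite[Chapter 3]{CFKS} with Fej\'er's sine weights \cite{Fej}. Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} (see also \cite{CL}) optimize such weights to obtain spectral inclusions for band matrices, and criteria that deduce a global gap from local ones are familiar for spin chains since Knabe \cite{Kna}. As far as we know, the value of $\kappa_{m,N}$ for $m\ge3$ and finite $N$ is new, as is Theorem \ref{thm:main}. For finite $N$ the sine weights are not optimal, and the extremal matrix in general has non-constant entries.

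The other gaps of the support can be reached by rotating $\mu$, as in \cite{MRV}. There is also a version stated directly in terms of the Verblunsky coefficients. Let $\mathcal C$ be the CMV matrix of $\mu$ (see Section \ref{sec:support}), and let $\mathcal C_{m,k}$ be its principal submatrix on the indices $2k,\dots,2k+2m-1$. It involves at most $2m+1$ consecutive $\alpha_n$. For $w\in\T$ let $\delta(w)$ be the arc length distance from $w$ to $\supp\mu$, and define $\delta_m(w)\in[0,\pi]$ by
\[
\cos\delta_m(w)=\sup_{k\ge0}\lambda_{\max}\big(\Re(\overline w\,\mathcal C_{m,k})\big),\qquad \Re X=\tfrac12(X+X^*).
\]

\begin{theo}\label{thm:cmv}
For all $m\ge2$ and $w\in\T$,
\begin{equation}\label{eq:cmv}
\cos\frac{\eps_m}2\,\cos\frac{\delta(w)}2\le\cos\frac{\delta_m(w)}2\le\cos\frac{\delta(w)}2 .
\end{equation}
Consequently $\delta(w)^2\le\delta_m(w)^2\le\delta(w)^2+\eps_m^2$. The set $\{w:\delta_m(w)\le\eps_m\}$ contains $\supp\mu$ and lies within distance $\eps_m$ of it. The factor $\cos(\eps_m/2)$ cannot be increased, even if $\delta(w)$ is restricted to a neighborhood of any given value in $[0,\pi)$.
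\end{theo}

The number $2\sin(\delta_m(w)/2)$ is the infimum of the smallest singular values of the rectangular sections of $\mathcal C-w$ of the kind used in \cite{CCL,CL}. The general estimates in those papers carry an additive error of order $1/m$. Here it is the squares that add, so inside a gap the error is of order $m^{-2}$.

Section \ref{sec:matrices} translates the problem into the language of tridiagonal matrices. Theorem \ref{thm:kappa} is proved in Section \ref{sec:kappa}, and Theorem \ref{thm:main} in Section \ref{sec:zeros}. Section \ref{sec:support} contains the proofs of Corollary \ref{cor:gap} and Theorem \ref{thm:cmv}. In Section \ref{sec:scaling} we explain how Theorem A fits into this scheme, and Section \ref{sec:ex} contains the examples.

\section{Para-orthogonal polynomials and tridiagonal matrices}\label{sec:matrices}

Besides the properties of $R_n$ recalled above, we need one known fact: the sequences $a_N$ and $b_N$ decrease, and
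\begin{equation}\label{eq:limit}
a_\infty=\lim_{N\to\infty}a_N,\qquad b_\infty=\lim_{N\to\infty}b_N .
\end{equation}
See \cite[Theorems 2.1 and 3.1]{MRV} and \cite[Corollary 4.19]{CMV06}.

Formulas \eqref{eq:cd} are inverted by $\zeta_n=(1-2g_n-ic_n)/(1-ic_n)$. Hence any sequences $c_n\in\R$ and $g_n\in(0,1)$ come from a nontrivial measure. In particular, $R_m^{(k)}$ is the polynomial $R_m$ of another measure, so its zeros are simple and lie on $\T\setminus\{1\}$.

Let $C=\diag(c_1,c_2,\dots)$, and let $J$ be the symmetric tridiagonal matrix with zero diagonal and $J_{n,n+1}=\sqrt{d_{n+1}}$. Put
\[
D(\varphi)=\cos\varphi\,I-\sin\varphi\,C,\qquad T(\varphi)=D(\varphi)-J .
\]
We denote by $X_m^{(k)}$ the block of a matrix $X$ on the indices $k+1,\dots,k+m$, and write $X_N=X_N^{(0)}$, $X_\infty=X$. Expansion along the last row and \eqref{eq:rec} give
\begin{equation}\label{eq:det}
\det T_m^{(k)}(\varphi)=2^{-m}e^{-im\varphi}R_m^{(k)}(e^{2i\varphi}),
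\end{equation}
which is the Delsarte--Genin transformation used in \cite{DR,MRV}. For a finitely supported real vector $f$,
\begin{equation}\label{eq:T0}
\langle (I-J)f,f\rangle=g_1f_1^2+\sum_{n\ge1}\big(\sqrt{1-g_n}\,f_n-\sqrt{g_{n+1}}\,f_{n+1}\big)^2 .
\end{equation}
So all finite blocks of $T(0)=I-J$ are positive definite.

\begin{lemma}\label{lem:psd}
Let $0\le a<\pi$. The polynomial $R_m^{(k)}$ has no zeros in $\A(0,2a)$ if and only if $T_m^{(k)}(a)\ge0$. It has no zeros in $\A(2\pi-2a,2\pi)$ if and only if $T_m^{(k)}(-a)\ge0$. For $1\le N\le\infty$,
\[
a_N\ge a\iff T_N(a)\ge0,\qquad b_N\ge a\iff T_N(-a)\ge0 .
\]
\end{lemma}

\begin{proof}
All matrices are restricted to the block in question. If there are no zeros in $\A(0,2a)$, then by \eqref{eq:det} and continuity $T(\varphi)$ stays positive definite on $[0,a)$. Thus $T(a)\ge0$.

Conversely, let $T(a)\ge0$ and $0<\varphi<a$. Write $e^{i\varphi}=\lambda_0+\lambda_1e^{ia}$, with $\lambda_0,\lambda_1>0$ and $\lambda=\lambda_0+\lambda_1>1$. Since $D(a)\ge0$, the matrix $D(\varphi)=\lambda_0I+\lambda_1D(a)$ is positive definite. So is
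\[
T(\varphi)=(1-\lambda^{-1})D(\varphi)+\lambda^{-1}\big(\lambda_0T(0)+\lambda_1T(a)\big),
\]
and hence $R_m^{(k)}(e^{2i\varphi})\ne0$. Negative angles are treated in the same way. The case $N=\infty$ follows from \eqref{eq:limit}.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $N<\infty$, and let $X$ be a symmetric tridiagonal $N\times N$ matrix with zero diagonal, positive entries next to the diagonal, and $\|X\|<1$. For any real sequence $\{c_n\}$ there is a nontrivial measure with these $c_n$ and with $J_N=X$.
\end{lemma}

\begin{proof}
For small $g_1\in(0,1)$ the matrix $I-X-\diag(g_1,0,\dots,0)$ is positive definite. Write its pivots as $1-g_1,\dots,1-g_N$. They are positive and satisfy $g_{n+1}=X_{n,n+1}^2/(1-g_n)$, so $0<g_n<1$. Complete the sequence by $g_n=1/2$ for $n>N$.
\end{proof}

\section{The optimal constant for finite chain sequences}\label{sec:kappa}

A \emph{partition with overlap $\kappa$} is a locally finite family of real functions $\chi_k$ on the indices $1\le n\le N$, each supported within $m$ consecutive indices, such that
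\begin{equation}\label{eq:partition}
\sum_k\chi_k(n)^2=1\quad(1\le n\le N),\qquad \sum_k\chi_k(n)\chi_k(n+1)=\kappa\quad(1\le n<N).
\end{equation}
For $D$ and $J$ as in Theorem \ref{thm:kappa} and finitely supported $f$, we then have the localization formula
\begin{equation}\label{eq:ims}
\sum_k\big\langle(D-J)\chi_kf,\chi_kf\big\rangle=\big\langle(D-\kappa J)f,f\big\rangle .
\end{equation}
Thus part \emph{a)} of the theorem holds with any $\kappa$ that is the overlap of a partition.

For $N=\infty$ take
\begin{equation}\label{eq:sine}
\chi_k(n)=\sqrt{2/M}\,\sin\big((n-k)\pi/M\big),\qquad k<n\le k+m,\quad k>-m,
\end{equation}
and $\chi_k(n)=0$ otherwise. The overlap is $\cos(\pi/M)$. Part \emph{b)} holds with all entries of $J_*$ next to the diagonal equal to $1/2$. In the rest of this section $N$ is finite.

\begin{definition}
A \emph{profile with constant $\kappa\in(0,1)$} consists of a sequence $\{Z_n\}_{n\in\Z}$ of nonnegative numbers, vanishing outside $1\le n\le N$, and an $M$-periodic sequence $\gamma_n\in[0,\pi/2]$, with the following two properties. First, for some $S>0$ and all $n$,
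\begin{equation}\label{eq:P1}
\sum_{j\in\Z}Z_{n+jM}^2=S,\qquad \sum_{j\in\Z}Z_{n+jM}Z_{n+1+jM}=S\cos\gamma_n .
\end{equation}
Second, the angles $\beta_n=\arccos(\kappa\cos\gamma_n)\in(0,\pi/2]$ satisfy
\begin{equation}\label{eq:P2}
\beta_0+\dots+\beta_{M-1}=\pi .
\end{equation}
The profile is \emph{stationary} if, for $1\le n\le N$, we have $Z_n>0$ and $P_n^+=P_n^-$, where
\[
P_n^+=\frac{Z_{n+1}-Z_n\cos\gamma_n}{\sin\beta_n},\qquad P_n^-=\frac{Z_n\cos\gamma_{n-1}-Z_{n-1}}{\sin\beta_{n-1}} .
\]
\end{definition}

We will show that every profile bounds the optimal constant from above, that a stationary profile bounds it from below, and that a stationary profile exists.

Given a profile, define $\psi_n$ by $\psi_0=0$ and $\psi_{n+1}-\psi_n=\beta_n$. Then $\psi_{n+M}=\psi_n+\pi$. Put
\[
y_n=(\cos\psi_n,\sin\psi_n),\qquad y_n'=(-\sin\psi_n,\cos\psi_n),
\]
so that
\begin{equation}\label{eq:yprime}
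y_n'=\frac{y_{n+1}-y_n\cos\beta_n}{\sin\beta_n}=\frac{y_n\cos\beta_{n-1}-y_{n-1}}{\sin\beta_{n-1}} .
\end{equation}
This is the classical correspondence between polygons on the projective line and three-term recurrences all of whose solutions are antiperiodic; see \cite{MOST}.

\begin{lemma}\label{lem:upper}
If there is a profile with constant $\kappa$, then there is a symmetric tridiagonal $N\times N$ matrix $J$, with zero diagonal and positive entries next to it, whose $m$-blocks all have norm $1$ and for which $\|J\|\ge1/\kappa$.
\end{lemma}

\begin{proof}
Let $\Delta_n=\cot\beta_{n-1}+\cot\beta_n$. Since $M\ge3$, by \eqref{eq:P2} two consecutive angles cannot both equal $\pi/2$, so $\Delta_n>0$. Define
\[
J_{n,n+1}=\frac1{\sin\beta_n\sqrt{\Delta_n\Delta_{n+1}}} .
\]
By \eqref{eq:yprime}, $y_{n+1}/\sin\beta_n+y_{n-1}/\sin\beta_{n-1}=\Delta_ny_n$. The numbers $\sqrt{\Delta_n}\sin(\psi_n-\psi_k)$ vanish for $n=k$ and $n=k+M$, and are positive in between. They therefore form a positive eigenvector of $J_m^{(k)}$ with eigenvalue $1$. By the Perron--Frobenius theorem, $\|J_m^{(k)}\|=1$.

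For $f_n=\sqrt{\Delta_n}\,Z_n$, the relations \eqref{eq:P1} give
\begin{align*}
\|f\|^2&=\sum_n(Z_n^2+Z_{n+1}^2)\cot\beta_n=2S\sum_{n=0}^{M-1}\cot\beta_n,\\
\langle Jf,f\rangle&=2\sum_n\frac{Z_nZ_{n+1}}{\sin\beta_n}=2S\sum_{n=0}^{M-1}\frac{\cos\gamma_n}{\sin\beta_n}=\frac{\|f\|^2}\kappa .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:lower}
If there is a stationary profile with constant $\kappa$, then there is a partition with overlap $\kappa$.
\end{lemma}

\begin{proof}
For $n\in\Z$ let $Q_n$ be the symmetric bilinear form on $\R^2$ determined by
\begin{equation}\label{eq:Q}
Q_n(y_n,y_n)=Z_n^2,\qquad Q_n(y_n,y_{n+1})=\kappa Z_nZ_{n+1},\qquad Q_n(y_{n+1},y_{n+1})=Z_{n+1}^2 .
\end{equation}
It vanishes unless $0\le n\le N$. From \eqref{eq:yprime} and $\cos\beta_n=\kappa\cos\gamma_n$ we find
\begin{align*}
Q_n(y_n,y_n')&=\kappa Z_nP_n^+, & Q_n(y_n',y_n')&=\kappa^2(P_n^+)^2+(1-\kappa^2)\frac{Z_{n+1}^2}{\sin^2\beta_n},\\
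Q_{n-1}(y_n,y_n')&=\kappa Z_nP_n^-, & Q_{n-1}(y_n',y_n')&=\kappa^2(P_n^-)^2+(1-\kappa^2)\frac{Z_{n-1}^2}{\sin^2\beta_{n-1}} .
\end{align*}
For every $n$, either $Z_n=0$ or $P_n^+=P_n^-$. So $Q_n-Q_{n-1}$ vanishes on the pairs $(y_n,y_n)$ and $(y_n,y_n')$, and therefore
\begin{equation}\label{eq:jump}
Q_n-Q_{n-1}=h_nE_n,\qquad\text{where } E_n(y,\tilde y)=\langle y,y_n'\rangle\langle\tilde y,y_n'\rangle .
\end{equation}
Here $h_0>0$, $h_{N+1}<0$, $h_n=0$ outside $0\le n\le N+1$, and
\begin{equation}\label{eq:h}
h_n=(1-\kappa^2)\Big(\frac{Z_{n+1}^2}{\sin^2\beta_n}-\frac{Z_{n-1}^2}{\sin^2\beta_{n-1}}\Big),\qquad 1\le n\le N .
\end{equation}

Since $y_{n+M}=-y_n$ and $\langle y_n,y_{n+1}\rangle=\kappa\cos\gamma_n$, it follows from \eqref{eq:P1} that $\sum_jQ_{n+jM}$ is $S$ times the Euclidean inner product, whatever $n$ is. As $E_{n+M}=E_n$, we obtain from \eqref{eq:jump} that
\begin{equation}\label{eq:total}
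\sum_{j\in\Z}h_{n+jM}=0\qquad\text{for all }n .
\end{equation}

Next we determine the signs in this sum. Let
\[
V_n=\frac{Z_{n+1}Z_{n+M}-Z_nZ_{n+M+1}}{\sin\beta_n}.
\]
By periodicity,
\[
V_n=P_n^+Z_{n+M}-Z_nP^+_{n+M},\qquad V_{n-1}=P_n^-Z_{n+M}-Z_nP^-_{n+M}.
\]
Hence $V_n=V_{n-1}$ for $1\le n\le N-M$, and all these numbers equal $V_0=Z_1Z_M/\sin\beta_0>0$. In other words,
\[
\frac{Z_{n+1}}{Z_n}>\frac{Z_{n+M+1}}{Z_{n+M}},\qquad \frac{Z_{n-1}}{Z_n}<\frac{Z_{n+M-1}}{Z_{n+M}},\qquad 1\le n\le N-M .
\]
By \eqref{eq:h}, $h_n/Z_n^2>h_{n+M}/Z_{n+M}^2$ for these $n$. Recalling that $h_0>0>h_{N+1}$, we see that in \eqref{eq:total} no positive term comes after a negative one. So the partial sums
\[
w_k=\sum_{j\ge0}h_{k-jM}
\]
are nonnegative. They vanish for $k<0$. By \eqref{eq:total} they also vanish for $k>N-m$, since then $k+M>N+1$.

Summing \eqref{eq:jump} and grouping the terms modulo $M$, we get
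\begin{equation}\label{eq:Qsum}
Q_n=\sum_{k=n-m}^{n}w_kE_k .
\end{equation}
For $0\le k\le N-m$ define
\[
\chi_k(n)=\frac{\sqrt{w_k}\,\sin(\psi_n-\psi_k)}{Z_n},\qquad k<n\le k+m,
\]
and $\chi_k(n)=0$ otherwise. Note that $\langle y_n,y_k'\rangle=\sin(\psi_n-\psi_k)$, which vanishes for $n=k$ and $n=k+M$. Evaluating \eqref{eq:Qsum} at $(y_n,y_n)$ and at $(y_n,y_{n+1})$, and comparing with \eqref{eq:Q}, we obtain the two identities \eqref{eq:partition}.
\end{proof}

\begin{lemma}\label{lem:exist}
In the notation of Definition \ref{def:kappa}, the following hold.
\begin{enumerate}
\item[a)] If $r=0$, there is a stationary profile with constant $\kappa_{m,N}$.
\item[b)] If $r\ge1$, then $\kappa(t)$ is well defined and continuous. For every $t$ there is a profile with constant $\kappa(t)$, and for at least one $t$ it is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{a)} Take $\gamma_n=\gamma=\pi/(N+1)$ and $Z_n=\sin n\gamma$ for $1\le n\le N$. Here $p\ge2$ and $M\gamma=\pi/p$, so \eqref{eq:P1} holds with $S=p/2$. Moreover $\beta_n=\pi/M$, and $P_n^+=P_n^-$ because $Z_{n+1}+Z_{n-1}=2Z_n\cos\gamma$.

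\emph{b)} We have $x_0=0$, $x_1=1$ and $x_j\ge0$ for $j\le p$. By the Cauchy--Schwarz inequality, \eqref{eq:AB} does define $A,B\in[0,\pi/2]$. Since $x_{p-1}$ and $x_p$ do not both vanish, $A+B<\pi$. The left side of \eqref{eq:kappa} is strictly decreasing in $\kappa$, because $r$ or $s$ is at least $2$. It equals $M\pi/2>\pi$ at $\kappa=0$, and $A+B$ at $\kappa=1$. So $\kappa(t)$ is well defined and continuous.

Put $\gamma_n=A/r$ for $0\le n<r$ and $\gamma_n=B/s$ for $r\le n<M$, and denote the corresponding angles $\beta_n$ by $\beta_A$ and $\beta_B$. Then \eqref{eq:P2} is \eqref{eq:kappa}. Define
\begin{align*}
Z_{jM+i}&=\frac{x_j\sin\frac{(r-i)A}{r}+x_{p-j}\sin\frac{iA}r}{\sin A}, && 0\le i\le r,\quad 0\le j\le p,\\
Z_{jM+r+i}&=\frac{x_{p-j}\sin\frac{(s-i)B}{s}+x_{j+1}\sin\frac{iB}s}{\sin B}, && 0\le i\le s,\quad 0\le j<p .
\end{align*}
Here and below, quotients of sines are extended by continuity to $A=0$ and $B=0$. The formulas agree where they overlap, and $Z_0=Z_{N+1}=0$.

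The vectors $(x_j)_{j=0}^p$ and $(x_{p-j})_{j=0}^p$ have length $\sqrt S$ and make the angle $A$. As $i$ runs from $0$ to $r$, the vector $(Z_{jM+i})_{j=0}^p$ moves from the first to the second along a great circle, in steps of angle $A/r$. This is \eqref{eq:P1} for $0\le n<r$. The vectors $(x_{p-j})_{j=0}^{p-1}$ and $(x_{j+1})_{j=0}^{p-1}$ have the same length and make the angle $B$, which gives \eqref{eq:P1} for $r\le n<M$. So we have a profile.

The equation $P_n^+=P_n^-$ clearly holds unless $n\equiv0$ or $n\equiv r$ modulo $M$. The symmetries $Z_{N+1-n}=Z_n$ and $\gamma_{N-n}=\gamma_n$ reduce the second case to the first. For $n=jM$, $1\le j\le p$, the addition formula for the sine gives
\begin{equation}\label{eq:junction}
P_n^+-P_n^-=\lambda_A\,(x_{p-j}-x_j\cos A)+\lambda_B\,(x_{p+1-j}-x_j\cos B),
\end{equation}
where
\[
\lambda_A=\frac{\sin(A/r)}{\sin A\,\sin\beta_A},\qquad \lambda_B=\frac{\sin(B/s)}{\sin B\,\sin\beta_B}
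\]
are positive continuous functions of $t$. If $p=1$, then $A=\pi/2$ and $B=0$, and both brackets in \eqref{eq:junction} vanish for every $t$.

Let $p\ge2$. We use the trigonometric identity
\[
x_px_{p+1-j}-x_{p+1}x_{p-j}=x_j .
\]
Multiplying it by $x_j$ and summing over $1\le j\le p$, we get $x_p\cos B-x_{p+1}\cos A=1$. Consequently
\[
-x_{p+1}(x_{p-j}-x_j\cos A)+x_p(x_{p+1-j}-x_j\cos B)=0 .
\]
So \eqref{eq:junction} vanishes for all $j$ as soon as $\lambda_Ax_p+\lambda_Bx_{p+1}=0$. The last expression equals $\lambda_A>0$ at $t=\pi/(p+1)$ and $-\lambda_B<0$ at $t=\pi/p$. It therefore vanishes at an interior point. At such a point, as well as for $p=1$, all of $x_1,\dots,x_p$ are positive, and hence so are $Z_1,\dots,Z_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa} for finite $N$]
Let $\kappa_0$ be the constant of the stationary profile in Lemma \ref{lem:exist}. By Lemma \ref{lem:lower} and \eqref{eq:ims}, part \emph{a)} holds with $\kappa_0$. Apply it with $D=I$ to the matrix $J$ that Lemma \ref{lem:upper} associates with any profile, of constant $\kappa$ say. Since the entries of $J$ are nonnegative, its norm is its largest eigenvalue, and we get
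\[
1/\kappa\le\|J\|\le1/\kappa_0 .
\]
Thus $\kappa_0$ is the least constant of a profile, and $\kappa_0=\kappa_{m,N}$ by Lemma \ref{lem:exist}. For the stationary profile itself $\|J\|=1/\kappa_0$, so \emph{b)} holds with $J_*=\kappa_0J$.
\end{proof}

\begin{remark}
If $m<N\le2m$, then $p=1$ and no minimization is needed: $\kappa_{m,N}$ solves \eqref{eq:kappa} with $A=\pi/2$, $B=0$, $r=N-m$. In particular $\kappa_{m,m+1}=\cos(\pi/(2m))$. For $m=3$ and $N=4,5,6$, the values of $\kappa_{3,N}^2$ are $3/4$, $2/3$ and $1-2/(3\sqrt3)$. A matrix with constant entries would give $\cos(\pi/4)/\cos(\pi/5)=0.874\ldots$ in place of $\kappa_{3,4}=0.866\ldots$, so it is not extremal.
\end{remark}

\section{Extreme zeros from blocks of coefficients}\label{sec:zeros}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Changing the sign of all $c_n$ interchanges the roles of $a$ and $b$, so it is enough to consider $a_N$. Write $\kappa=\kappa_{m,N}$ and
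\[
K=\{x+iy:\ x,y\in\R,\ \ (xI-yC-J)_N\ge0\}.
\]
This set is convex, and $1\in K$ by \eqref{eq:T0}. By Lemma \ref{lem:psd}, the hypothesis says that all $m$-blocks of $T_N(a)$ and $T_N(-b)$ are positive semidefinite. Theorem \ref{thm:kappa} then shows that
\[
e^{ia}/\kappa\in K,\qquad e^{-ib}/\kappa\in K .
\]
By Lemma \ref{lem:psd} again, $a_N\ge\omega$ whenever $0\le\omega<\pi$ and $e^{i\omega}\in K$.

Suppose that $\cos\sigma\le\kappa\cos\eta$, and let $\psi=\arccos(\cos\sigma/\kappa)$. Then $|\eta|\le\psi<\sigma$. The two points above are $e^{i(\eta\pm\sigma)}/\kappa$, and they lie on the line $\Re(ze^{-i\eta})=\cos\psi$. The point $e^{i(\eta+\psi)}$ lies on the same line, between them. Hence $a_N\ge\eta+\psi$.

Suppose that $\cos a<\kappa$, and let $\omega\in(0,\pi)$ be given by $\tan(\omega/2)=(\kappa-\cos a)/\sin a$. The line $x+y\tan(\omega/2)=1$ meets $\T$ at $1$ and $e^{i\omega}$. It also passes through $e^{ia}/\kappa$, which is in the upper half-plane and outside the unit disk. So $e^{i\omega}$ lies between $1$ and $e^{ia}/\kappa$, and $a_N\ge\omega$. This proves that $a_N\ge F_{m,N}(a,b)$ in all cases.

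We turn to optimality. Given $|\xi|<\pi/2$ and $0<\rho<1$, take a measure with
\[
c_n\equiv-\tan\xi,\qquad J_N=\rho J_* ,
\]
where $J_*$ comes from Theorem \ref{thm:kappa}. For finite $N$ it exists by Lemma \ref{lem:realize}. For $N=\infty$, take $g_n$ constant with $g_n(1-g_n)=\rho^2/4$. Now $D(\varphi)$ is the scalar $\cos\varphi+\tan\xi\sin\varphi$, so Lemma \ref{lem:psd} gives
\begin{equation}\label{eq:model}
a_N=\xi+\arccos(\rho\cos\xi).
\end{equation}
By the same lemma, the hypothesis of the theorem is equivalent to
\begin{equation}\label{eq:modelhyp}
\cos a+\tan\xi\sin a\ge\kappa\rho,\qquad \cos b-\tan\xi\sin b\ge\kappa\rho .
\end{equation}

If $\cos\sigma\le\kappa\cos\eta$, choose $\xi=\eta$. Both left sides in \eqref{eq:modelhyp} equal $\cos\sigma/\cos\eta$. We may thus let $\rho$ increase to $\cos\sigma/(\kappa\cos\eta)\le1$, and then \eqref{eq:model} tends to $F_{m,N}(a,b)$.

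If $\cos\sigma>\kappa\cos\eta$ and $a>0$, choose $\tan\xi=(\kappa-\cos a)/\sin a$. The first left side in \eqref{eq:modelhyp} equals $\kappa$. The second equals
\[
\kappa+\frac{\sin(a+b)-\kappa(\sin a+\sin b)}{\sin a}=\kappa+\frac{2\sin\sigma\,(\cos\sigma-\kappa\cos\eta)}{\sin a}>\kappa .
\]
So we may let $\rho\to1$, and \eqref{eq:model} tends to $\xi+|\xi|=F_{m,N}(a,b)$.

Finally, if $a=0$, choose any $\xi\le0$ with $\cos b-\tan\xi\sin b\ge\kappa$. As $\rho\to1$, \eqref{eq:model} tends to $0=F_{m,N}(0,b)$.
\end{proof}

\section{Two-sided bounds for the support}\label{sec:support}

We will use the inequality
\begin{equation}\label{eq:pyth}
\cos x\cos y=\tfrac12\big(\cos(x+y)+\cos(x-y)\big)\ge\cos\sqrt{x^2+y^2},\qquad 0\le x,y\le\pi/2,
\end{equation}
which follows from the convexity of $v\mapsto\cos\sqrt v$ on $[0,\pi^2]$.

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Since $R_m$ has at least two distinct zeros, $\hat a_m+\hat b_m<\pi$. The first inequality in \eqref{eq:enclosure} is Theorem \ref{thm:main}. The second follows from Lemma \ref{lem:psd}, because all blocks of $T(a_\infty)\ge0$ are positive semidefinite.

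Being an infimum over a class of measures that shrinks as $b$ grows, $F_{m,\infty}(a,b)$ is nondecreasing in $b$. Also, by \eqref{eq:F},
\begin{equation}\label{eq:F0}
\tan\frac{F_{m,\infty}(a,0)}2=\frac{(\cos\eps_m-\cos a)_+}{\sin a}=\Big(\tan\frac a2-\frac{1-\cos\eps_m}{\sin a}\Big)_+,\qquad 0<a<\pi .
\end{equation}
So if $\hat a_m>0$, we have $\tan(a_\infty/2)\sin\hat a_m\ge\cos\eps_m-\cos\hat a_m$, and for $\hat a_m=0$ this is trivial. It can be rewritten as
\[
\cos(\hat a_m-a_\infty/2)\ge\cos\eps_m\cos(a_\infty/2).
\]
By \eqref{eq:pyth},
\[
\hat a_m\le\frac{a_\infty}2+\sqrt{\frac{a_\infty^2}4+\eps_m^2}\le a_\infty+\min\{\eps_m,\ \eps_m^2/a_\infty\}.
\]
This completes the proof of \eqref{eq:enclosure}, and shows that $\hat a_m\to a_\infty$.

If $a_\infty>0$, then \eqref{eq:F0} gives $\hat a_m-F_{m,\infty}(\hat a_m,0)=O(m^{-2})$. This yields the stated rate, and also \eqref{eq:exact}. If $a_\infty=0$, then $\hat a_m\le\eps_m$ for all $m$, and both sides of \eqref{eq:exact} vanish. The criterion for a gap is immediate from \eqref{eq:exact}.
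\end{proof}

The CMV matrix of $\mu$ acts on $\ell^2(\{0,1,\dots\})$ and is given by $\mathcal C=\mathcal{LM}$, where
\[
\mathcal L=\Theta_0\oplus\Theta_2\oplus\cdots,\qquad \mathcal M=1\oplus\Theta_1\oplus\Theta_3\oplus\cdots,\qquad
\Theta_n=\begin{pmatrix}\overline\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix},
\]
and $\rho_n=(1-|\alpha_n|^2)^{1/2}$. It is unitary, and its spectrum is $\supp\mu$; see \cite{CMV03} and \cite[Section 4.2]{Simon}.

\begin{proof}[Proof of Theorem \ref{thm:cmv}]
Let $H=I+\Re(\overline w\,\mathcal C)$. Then $H\ge0$ and $\|H\|=2\cos^2(\delta(w)/2)$. The supremum of the norms of its sections on the indices $2k,\dots,2k+2m-1$ is $h=2\cos^2(\delta_m(w)/2)$. This gives the second inequality in \eqref{eq:cmv}.

With the indices grouped in pairs $\{2j,2j+1\}$, the matrix $H$ is block tridiagonal. Write $H=H_0+H_1$, where $H_0$ is the block diagonal part. Apply the partition \eqref{eq:sine} to the pairs. As in \eqref{eq:ims}, we get $H_0+\kappa H_1\le hI$ with $\kappa=\cos\eps_m$. Changing the sign on every other pair shows that $H_0-H_1$ is unitarily equivalent to $H$, so it is nonnegative. Therefore
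\[
hI\ge H_0+\kappa H_1=\frac{1+\kappa}2H+\frac{1-\kappa}2(H_0-H_1)\ge\cos^2\frac{\eps_m}2\;H .
\]
This is the first inequality in \eqref{eq:cmv}. By \eqref{eq:pyth} it implies $\delta_m^2\le\delta^2+\eps_m^2$, and the assertion about the set $\{\delta_m\le\eps_m\}$ follows.

To prove sharpness, fix $\delta_0\in[0,\pi)$ and a small $\nu>0$. Take $w=1$, $\rho=\cos(\delta_0/2)$ and
\[
\alpha_n=\min\{-1+(n+1)\nu,\ -\sin(\delta_0/2)\}.
\]
Now $\mathcal L$ and $\mathcal M$ are real symmetric involutions, so $2H=(\mathcal L+\mathcal M)^2$. The matrix $\mathcal L+\mathcal M$ is tridiagonal. Its diagonal entries are $\alpha_n-\alpha_{n-1}\in[0,\nu]$, where $\alpha_{-1}=-1$. The entries next to them are $\rho_n\le\rho$, with equality for large $n$. Hence
\[
2\rho\le\|\mathcal L+\mathcal M\|=2\cos(\delta(1)/2)\le2\rho+\nu .
\]
Let $U$ be the shift on $\ell^2(\Z)$. If $f$ is a unit vector supported on $2m$ consecutive indices, then, treating even and odd indices separately,
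\[
\|(U+U^*)f\|^2=\langle(2+U^2+U^{*2})f,f\rangle\le2+2\cos\eps_m=4\cos^2(\eps_m/2).
\]
An entrywise comparison of $\mathcal L+\mathcal M$ with $\rho(U+U^*)+\nu I$ now gives
\[
2\cos(\delta_m(1)/2)\le2\rho\cos(\eps_m/2)+\nu .
\]
As $\nu\to0$, we have $\delta(1)\to\delta_0$, and the ratio of the two sides of the first inequality in \eqref{eq:cmv} tends to $1$.
\end{proof}

\section{Relation with scaling sequences}\label{sec:scaling}

Theorem A is also an instance of localization, with $m=2$ and an overlap that depends on $n$. Let $\{q_{n+1}\}$ be a scaling sequence, and write $d_{n+1}/q_{n+1}=(1-\tilde g_n)\tilde g_{n+1}$ with $0\le\tilde g_n<1$. For finitely supported real $f$ and $v_n=\big(\sqrt{1-\tilde g_n}\,f_n,\ \sqrt{\tilde g_{n+1}}\,f_{n+1}\big)$,
\[
\langle T(\varphi)f,f\rangle=\tilde g_1D_{11}(\varphi)f_1^2+\sum_{n\ge1}v_n\begin{pmatrix}D_{nn}(\varphi)&-\sqrt{q_{n+1}}\\-\sqrt{q_{n+1}}&D_{n+1,n+1}(\varphi)\end{pmatrix}v_n^{\mathsf T}.
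\]
For $0<\varphi<\pi$ the $n$th matrix is positive semidefinite exactly when $\cot\varphi\ge u_{n+1}^{(+)}$. Together with Lemma \ref{lem:psd}, this gives the bound for $a_\infty$ in Theorem A.

So choosing a scaling sequence amounts to choosing a partition adapted to $\{d_n\}$, with functions supported on two indices. Theorem \ref{thm:main} uses instead one partition for all measures, whose overlap tends to $1$ as $m$ grows. The information about the chain sequence enters through the single fact $1\in K$.

\section{Examples}\label{sec:ex}

\noindent{\bf Example 1} (a gap that no scaling sequence detects). Let $0<\rho\le1$, and take a measure with
\[
d_{n+1}\equiv\frac{\rho^2}4,\qquad c_n=\begin{cases}-(1+\sqrt2),&3\mid n,\\ 0,&3\nmid n.\end{cases}
\]
Let $\{q_{n+1}\}$ be any scaling sequence, and put $q_*=\sup_{j\ge0}q_{3j+2}$. Apply \eqref{eq:T0} for the chain sequence $\{d_{n+1}/q_{n+1}\}$ to the vector with $3L$ ones, and let $L\to\infty$. This gives $\rho(2+q_*^{-1/2})\le3$. Since $c_{3j+1}=c_{3j+2}=0$, we have $u_{3j+2}^{(\pm)}=\pm\sqrt{q_{3j+2}/(1-q_{3j+2})}$. Hence the lower bounds for $a_\infty$ and $b_\infty$ in Theorem A never exceed
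\[
\arccos\sqrt{q_*}\le\arccos\frac{\rho}{3-2\rho}.
\]
This tends to $0$ as $\rho\to1$. For $\rho=1$, every scaling sequence gives the whole circle.

On the other hand, let $f_n=\sqrt2-1$ if $3\mid n$, and $f_n=1$ otherwise. The diagonal entries of $T(\pi/4)$ are $1+\sqrt2$ and $1/\sqrt2$, respectively, and one checks that all entries of $T(\pi/4)f$ are nonnegative. By Schur's test, $T(\pi/4)\ge0$. So $\hat a_m\ge a_\infty\ge\pi/4$, and the support avoids $\A(0,\pi/2)$ for every $\rho$. There are only three different polynomials $R_m^{(k)}$ for each $m$. The lower bound in \eqref{eq:enclosure} is at least
\[
2\arctan\big(\sqrt2\cos\eps_m-1\big),
\]
which does not depend on $\rho$, is positive for $m\ge4$, and tends to $\pi/4$.

\medskip

\noindent{\bf Example 2} (measures with the same blocks). Fix $m\ge2$, $a\in(\eps_m,\pi)$ and $0<\nu<1/4$. Let $c_n\equiv-\tan\xi$, where $0<\xi<\pi/2$ and $\tan\xi=(\cos\eps_m-\cos a)/\sin a$. Consider two sequences $\{d_{n+1}\}$ made of runs of the value $1/4$, separated by single terms equal to $\nu$. In the first, all runs have length $m-1$. In the second, they have lengths $m-1,m,m+1,\dots$.

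Starting from $g_1=1/2$, we get $0<g_n\le1/2$ for all $n$, so both sequences come from measures. They have exactly the same set of blocks $(d_{k+2},\dots,d_{k+m})$, and hence the same polynomials $R_m^{(k)}$. The largest norm of an $m$-block of $J$ is $\cos\eps_m$, so $\hat a_m=a$ for both.

As in \eqref{eq:model}, $a_\infty=\xi+\arccos(\|J\|\cos\xi)$. For the first measure $\cos\eps_m\le\|J\|\le\cos\eps_m+\sqrt\nu$, so $a_\infty\to a$ as $\nu\to0$. For the second $\|J\|=1$, so $a_\infty=2\xi=F_{m,\infty}(a,0)$. Therefore an enclosure for $a_\infty$ that depends only on the set of blocks of length $m$ cannot improve either end of $[F_{m,\infty}(a,0),a]$ on this family. By \eqref{eq:F0}, for fixed $a$ and $m\to\infty$ the length of this interval is asymptotic to $\frac12\eps_m^2\cot(a/2)$. The rate $m^{-2}$ in Corollary \ref{cor:gap} is thus optimal.

\end{document}
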